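\documentclass[12pt]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{a4}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{ext}{Extension theorem}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{Ex}{Example}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fix}{fix}

\title{Cauchy data and Betti numbers of $n$-simplex relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
All sets of faces of a cube that can carry initial data for every bijective set-theoretic $n$-simplex relation are found. They are indexed by a higher Bruhat order, whose least element gives the initial data of Korepanov, Sharygin and Talalaev. For every finite nondegenerate $n$-simplex relation, the cohomologies in characteristic zero are then computed in all degrees. This extends the Etingof--Gra\~na formula from racks to all finite nondegenerate Yang--Baxter maps, and from $n=2$ to all~$n$. Applications are given to quantum $n$-simplex equations and to the electric solution of the tetrahedron equation.
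\end{abstract}

\tableofcontents

\section{Introduction}

The $n$-simplex equations form a series that begins with the Yang--Baxter equation ($n=2$) and Zamolodchikov's tetrahedron equation~\cite{ZTE} ($n=3$). A set-theoretic solution can be read as a rule for coloring the $(n-1)$-faces of a cube. Korepanov, Sharygin and Talalaev~\cite[Theorem~2]{KST} proved that, in a cube of any dimension, arbitrary colors on the \emph{absolutely incoming} faces extend uniquely to a coloring that obeys this rule. On this theorem they built a cohomology theory generalizing the Yang--Baxter cohomology of~\cite{CES}. Its cocycles give solutions of the quantum tetrahedron equation~\cite{KST} and quasi-invariants of 2-knots~\cite{KST2}. Mihalache and Mochida~\cite{MM} have recently carried the theorem and the theory over to polygon equations.

The theorem of~\cite{KST} provides one well-posed Cauchy problem, and with it the ranks of the chain groups. Our purpose is to find all such Cauchy problems, and the ranks of the cohomologies themselves. We prove the following.
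\begin{itemize}\itemsep 0pt
 \item A set of faces has the unique extension property for all bijective solutions \emph{if and only if} it comes from an element of a higher Bruhat order. One explicit solution with $3^{n-1}$ colors rules out every other set, in cubes of all dimensions (Theorem~\ref{t:cauchy}).
 \item For a finite nondegenerate solution, the $N$-th Betti number is the number of colored $N$-cubes taken up to parallel transport (Theorem~\ref{t:betti}). This holds for all $n$ and~$N$. For $n=2$ it becomes a closed formula (Theorem~\ref{t:yb}).
\end{itemize}

The link between simplex equations and higher Bruhat orders is due to Manin and Schechtman~\cite{MS} and is developed in~\cite{DMH}. The ``if'' half of the first result is implicit in these works; our contribution is the converse. A related well-posedness question, for equations on quad-graphs, was treated by Adler and Veselov~\cite{AV}.

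The closest predecessors of the second result concern $n=2$. Etingof and Gra\~na~\cite{EG} found the Betti numbers of finite racks, and Liang, Wang and Yang~\cite{LWY} those of cyclic biquandles. Lebed and Vendramin observed that the rack formula fails for cycle sets, and asked what the Betti numbers of a cycle set say about it~\cite[Question~9.18]{LV}. Example~\ref{e:cycle} answers this. We know of no earlier formula covering all finite nondegenerate Yang--Baxter maps, and of no general formula for any $n\ge3$. We do not compute the torsion of the integral homology.

\begin{rem}
The proof of Theorem~\ref{t:betti} follows Bochner's idea of showing that harmonic forms are parallel. Combinatorial Laplacians go back to Eckmann~\cite{Eck}; see~\cite{Gar} for their use in Bochner's manner and~\cite{JL} for cubical complexes. The new ingredient is the identity in Lemma~\ref{l:bochner}.
\end{rem}

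The material is arranged in this way:
\begin{itemize}\itemsep 0pt
 \item Section~\ref{s:col} fixes notation and recalls what we need from~\cite{KST},
 \item Section~\ref{s:cauchy} classifies the sets of initial data,
 \item Section~\ref{s:hom} computes the cohomologies,
 \item Section~\ref{s:quantum} applies this to quantum equations and to the electric solution, and settles the question left open at the end of~\cite{KST}.
\end{itemize}

\section{Colorings of $N$-cube faces}\label{s:col}

\subsection{Incoming and outgoing faces}

Throughout, $n\ge2$, \ $[N]=\{1,\dots,N\}$ and $I^N=[0,1]^N$. For a statement~$P$, the symbol $[P]$ is $1$ if $P$ is true and $0$ otherwise.

A face $F$ of~$I^N$ is given by its \emph{direction} $J\subset[N]$, the set of coordinates that vary on it, and by the values $t_k\in\{0,1\}$ of the coordinates $k\notin J$. For such~$k$, put
\begin{equation}\label{sigma}
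\sigma(F,k)=t_k+\#\{j\in J\colon j<k\} \mod 2 .
\end{equation}
There is one face of direction $J\cup\{k\}$ containing~$F$. We call $F$ \emph{incoming} for that face if $\sigma(F,k)=0$, and \emph{outgoing} if $\sigma(F,k)=1$. We call $F$ \emph{absolutely incoming} if $\sigma(F,k)=0$ for all $k\notin J$.

A face of a given direction is determined by the numbers $\sigma(F,k)$, and these can be prescribed arbitrarily. In particular, each direction has exactly one absolutely incoming face.

\subsection{Permitted colorings and the $n$-simplex equation}

Let $X$ be a nonempty set of colors and $R\colon X^n\to X^n$ a map. In an $n$-face of direction $K=\{k_1<\dots<k_n\}$, denote by $x_a$ and~$x'_a$ the colors of the incoming and the outgoing facet of direction $K\setminus k_a$. A coloring of all $(n-1)$-faces of~$I^N$ is \emph{permitted} if
\[
(x_1',\dots,x_n')=R(x_1,\dots,x_n)
\]
in every $n$-face. We write $Q_N$ for the set of permitted colorings of~$I^N$. Thus $Q_n=X^n$, \ $Q_{n-1}=X$, and $Q_N$ is a single point for $N<n-1$.

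\begin{dfn}
A set $S$ of $(n-1)$-faces of~$I^N$ is a \emph{Cauchy set} for~$R$ if the restriction map $Q_N\to X^S$ is a bijection.
\end{dfn}

Take one copy of~$X$ for each pair $\{l,m\}\subset[n+1]$. Let $R_l$ act on their product as $R$ on the copies $\{l,m\}$, $m\ne l$, taken in the order of increasing~$m$, and identically on the rest. The \emph{$n$-simplex equation} is
\begin{equation}\label{simplex}
R_{n+1}\cdots R_2R_1=R_1R_2\cdots R_{n+1}.
\end{equation}
Its two sides carry colors from the absolutely incoming faces of~$I^{n+1}$ through the facets $t_1=0$, $t_2=1$, $t_3=0,\dots$ and through the opposite facets, respectively~\cite[Subsection~3.2]{KST}. So $R$ is a solution exactly when every coloring of the absolutely incoming $(n-1)$-faces of~$I^{n+1}$ extends to a permitted coloring.

\begin{ext}[{\cite[Theorem~2]{KST}}]
If $R$ solves~\eqref{simplex}, then, for every~$N$, the absolutely incoming $(n-1)$-faces of~$I^N$ form a Cauchy set for~$R$.
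\end{ext}

For finite $X$ this gives
\begin{equation}\label{count}
|Q_N|=|X|^{\binom N{n-1}}.
\end{equation}
Hence, if $2\le|X|<\infty$, every Cauchy set has $\binom N{n-1}$ elements.

\section{Cauchy sets and higher Bruhat orders}\label{s:cauchy}

We construct a test solution in Subsection~\ref{ss:test} and use it for the classification in Subsection~\ref{ss:class}. Subsection~\ref{ss:corner} provides the additional Cauchy sets that nondegenerate solutions have.

\subsection{A test solution}\label{ss:test}

We begin with $n=2$. Let $Y=\{\circ,0,1\}$, and define an involution of~$Y^2$ by
\[
\rho(a,b)=\begin{cases}(b,a)&\text{if }a,b\in\{0,1\},\\ (a,b)&\text{otherwise.}\end{cases}
\]
Write $(i,A)$ for the edge of direction~$\{i\}$ on which the coordinates in~$A$ equal~$1$ and the other fixed coordinates equal~$0$.

\begin{lemma}\label{l:rho}
The map $\rho$ solves the Yang--Baxter equation. Every Cauchy set for~$\rho$ consists of one edge $(i,A_i)$ in each direction, and the relation ``$i\in A_j$'' is a strict linear order on the directions.
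\end{lemma}

\begin{proof}
For $B\subset[N]$ and a word $w=(w_0,\dots,w_{|B|-1})$ in the letters $0,1$, put
\[
c_{B,w}(i,A)=\begin{cases}w_{|A\cap B|}&\text{if }i\in B,\\ \circ&\text{if }i\notin B.\end{cases}
\]
A square of direction $\{i<j\}$ has incoming edges $(j,A)$, $(i,A\cup j)$ and outgoing edges $(j,A\cup i)$, $(i,A)$. If $i,j\in B$, their colors are $(w_\ell,w_{\ell+1})$ and $(w_{\ell+1},w_\ell)$, where $\ell=|A\cap B|$. Otherwise the color~$\circ$ occurs, and opposite edges have equal colors. So $c_{B,w}$ is permitted.

The absolutely incoming edges are $(i,\{i+1,\dots,N\})$. Each coloring of these is the restriction of exactly one~$c_{B,w}$. Thus $\rho$ is a solution, and different pairs $(B,w)$ give different colorings.

Let $S$ be a Cauchy set, so that $|S|=N$. Every letter of~$w$ can be recovered from the restriction of~$c_{B,w}$ to~$S$. Therefore, for each~$B$, the numbers $|A\cap B|$ with $(i,A)\in S$, $i\in B$, take all the values $0,\dots,|B|-1$. For $|B|=1$, this shows that $S$ has an edge in each direction, and hence exactly one. For $|B|=2$, it shows that exactly one of $i\in A_j$ and $j\in A_i$ holds. For $|B|=3$, it excludes cyclic triples, since all three numbers would equal~$1$ for such a triple.
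\end{proof}

To pass to arbitrary~$n$, we multiply together copies of a Yang--Baxter map. This way of producing solutions of higher simplex equations is known; compare Carter and Saito~\cite{CS}. We need to know its effect on Cauchy sets.

Let $r$ be a solution of the Yang--Baxter equation on any set~$Y$, and let $X=Y^{n-1}$. Write the $a$-th entry of $(x_1,\dots,x_n)\in X^n$ as $x_a=(y_{ab})_{b\in[n]\setminus a}$, with $b$ increasing. Define $r^{(n)}\colon X^n\to X^n$ by
\begin{equation}\label{lift}
(y'_{ab},y'_{ba})=r(y_{ab},y_{ba}),\qquad 1\le a<b\le n .
\end{equation}

For $M\subset[N]$ with $|M|=n-2$, let $I_M$ be the cube with coordinates indexed by $[N]\setminus M$. To a face of~$I^N$ with direction $J\supset M$ and fixed coordinates~$t_k$, assign the face of~$I_M$ with direction $J\setminus M$ and fixed coordinates
\[
t_k+\#\{m\in M\colon m<k\}\mod 2 .
\]
This is a bijection onto the set of faces of~$I_M$. It preserves inclusions and the numbers~\eqref{sigma}. If $S$ is a set of $(n-1)$-faces, we denote by~$S^M$ the set of edges of~$I_M$ assigned to those faces in~$S$ whose direction contains~$M$.

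\begin{lemma}\label{l:lift}
The map $r^{(n)}$ solves the $n$-simplex equation. A set $S$ is a Cauchy set for~$r^{(n)}$ if and only if every $S^M$ is a Cauchy set for~$r$.
\end{lemma}

\begin{proof}
Consider a face of direction $J=\{j_1<\dots<j_{n-1}\}$. Place the $b$-th component of its color on the corresponding edge of~$I_{J\setminus j_b}$. This identifies $X$-colorings of the $(n-1)$-faces of~$I^N$ with families of $Y$-colorings of the edges of all cubes~$I_M$.

In an $n$-face of direction $K=\{k_1<\dots<k_n\}$, equation~\eqref{lift} for the pair $a<b$ is the rule~$r$ on the corresponding square of~$I_M$, where $M=K\setminus\{k_a,k_b\}$. Each square of each~$I_M$ occurs in this way. So $Q_N$ is the product over~$M$ of the sets of permitted colorings of~$I_M$, and the restriction to~$S$ is the product of the restrictions to the sets~$S^M$. A product of maps between nonempty sets is bijective if and only if each factor is. This proves the second assertion.

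If $S$ is the set of absolutely incoming faces, then each $S^M$ is the set of absolutely incoming edges, which is a Cauchy set for~$r$. Taking $N=n+1$ gives the first assertion.
\end{proof}

\subsection{The classification}\label{ss:class}

Let $N\ge n$. Let $U$ be a family of $n$-element subsets of~$[N]$, and put $u(K)=[K\in U]$.

\begin{dfn}
The family $U$ is \emph{consistent} if the sequence
\[
u(L\setminus l_1),\ u(L\setminus l_2),\ \dots,\ u(L\setminus l_{n+1})
\]
is monotone for every $L=\{l_1<\dots<l_{n+1}\}\subset[N]$.
\end{dfn}

We use one fact about these families, due to Manin and Schechtman~\cite{MS} and Ziegler~\cite[Theorem~4.1]{Zie}. Ordered by single-step inclusion, they form the higher Bruhat order $B(N,n-1)$, which has $\varnothing$ as its least element. That is, \emph{every consistent family can be built from~$\varnothing$ by adding one set at a time, with all intermediate families consistent.}

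\begin{dfn}
The set $S_U$ consists of one $(n-1)$-face $F_J$ in each direction~$J$, namely the face with $\sigma(F_J,k)=u(J\cup k)$ for all $k\notin J$.
\end{dfn}

Different families give different sets, and $S_\varnothing$ is the set of absolutely incoming faces.

\begin{thm}\label{t:cauchy}
Let $2\le n\le N$. For a set $S$ of $(n-1)$-faces of~$I^N$, the following are equivalent:
\begin{itemize}\itemsep 0pt
 \item[\rm(a)] $S$ is a Cauchy set for every bijective solution of the $n$-simplex equation, on a finite or infinite set,
 \item[\rm(b)] $S$ is a Cauchy set for the solution $\rho^{(n)}$, which has $3^{n-1}$ colors,
 \item[\rm(c)] $S=S_U$ for a consistent family~$U$.
\end{itemize}
The only set that is a Cauchy set for all solutions, bijective or not, is~$S_\varnothing$.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). By Lemmas \ref{l:rho} and~\ref{l:lift}, $\rho^{(n)}$ is a solution. It is an involution, hence bijective.

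(b)$\Rightarrow$(c). By the same lemmas, each $S^M$ consists of edges $(i,A_i)$, one for each $i\notin M$, and ``$i\in A_j$'' is a linear order. Hence $S$ has exactly one face~$F_J$ in each direction. For $i<j$ outside~$M$, formula~\eqref{sigma} in the cube~$I_M$ gives
\begin{equation}\label{agree}
\sigma(F_{M\cup i},j)=1-[j\in A_i]=[i\in A_j]=\sigma(F_{M\cup j},i).
\end{equation}
Given an $n$-element set~$K$, apply this to $M=K\setminus\{i,j\}$ for all pairs $i,j\in K$. We see that $\sigma(F_{K\setminus k},k)$ is the same for all $k\in K$. Call this number~$u(K)$. Then $S=S_U$.

Suppose $U$ is not consistent. Then some $(n+1)$-element set~$L$ contains $i<j<k$ with
\[
u(L\setminus i)=u(L\setminus k)\ne u(L\setminus j).
\]
By~\eqref{agree} for $M=L\setminus\{i,j,k\}$, this reads $[j\in A_k]=[i\in A_j]\ne[i\in A_k]$. That is impossible in a linear order.

(c)$\Rightarrow$(a). Let $R$ be a bijective solution. The set $S_\varnothing$ is a Cauchy set by the Extension theorem. So it is enough to pass from $U$ to $U'=U\cup\{K\}$, where $K\notin U$ and both families are consistent.

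We claim that the faces $F_{K\setminus k}\in S_U$, $k\in K$, lie in one $n$-face. Fix $m\notin K$ and put $L=K\cup m$. By~\eqref{sigma}, the $m$-th coordinate of~$F_{K\setminus k}$ is
\begin{equation}\label{coord}
u(L\setminus k)+[k<m]+\#\{j\in K\colon j<m\}\mod 2 .
\end{equation}
The sequence $\bigl(u(L\setminus l)\bigr)_{l\in L}$ is monotone, and it stays monotone when its entry at $l=m$ is changed. If it were nonconstant on one side of~$m$, or took the same value on both sides, monotonicity would force that entry. So it is constant on each side of~$m$, and the two constants differ if both sides are nonempty. Therefore \eqref{coord} does not depend on~$k$, and the claim follows.

As $u(K)=0$, these faces are the incoming facets of that $n$-face. The set $S_{U'}$ is obtained from~$S_U$ by replacing them with the outgoing facets. Hence the restriction map to~$S_{U'}$ is the restriction map to~$S_U$ followed by the bijection $R\times\mathrm{id}$. This proves~(a).

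For the last assertion, take $X=\{0,1\}$ and the constant solution $R\equiv(0,\dots,0)$. A face that is not absolutely incoming has color~$0$ in every permitted coloring, so it cannot belong to a Cauchy set. Thus a Cauchy set lies in~$S_\varnothing$, and equals it by~\eqref{count}.
\end{proof}

\begin{rem}
For $n=2$, the sets in the theorem are the $N!$ monotone edge paths from $(0,\dots,0)$ to $(1,\dots,1)$. For $n=3$, they correspond to the rhombus tilings of a $2N$-gon. Since $\rho^{(n)}$ is finite, existence alone, or uniqueness alone, of extensions for~$\rho^{(n)}$ already implies~(c) when $|S|=\binom N{n-1}$.
\end{rem}

\subsection{Nondegenerate solutions and corners}\label{ss:corner}

The \emph{corner} at a vertex~$v$ of a cube is the set of all $(n-1)$-faces containing~$v$. It has one face in each direction.

\begin{dfn}
A solution $R$ is \emph{nondegenerate} if all $2^n$ corners of~$I^n$ are Cauchy sets. In other words, whichever variable we pick from each pair $x_a,x'_a$, the relation $x'=R(x)$ is uniquely solvable for the other $n$ variables.
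\end{dfn}

For $n=2$, these are the bijective, left and right nondegenerate solutions, also called biracks. For $n=3$, the condition is the existence of all partial transposes, which is assumed in~\cite{KST2}. Examples exist for all~$n$: by Lemma~\ref{l:lift} with $N=n$, the solution $r^{(n)}$ is nondegenerate whenever $r$ is.

\begin{lemma}\label{l:corner}
For a nondegenerate solution on a finite set, every corner of every cube~$I^N$ is a Cauchy set.
\end{lemma}

\begin{proof}
Let two permitted colorings agree on the corner at~$v$. By nondegeneracy, they agree on all facets of each $n$-face containing~$v$. Let $w$ differ from~$v$ in the $k$-th coordinate only, and let $F$ be an $(n-1)$-face of direction~$J$ containing~$w$. If $k\in J$, then $F$ contains~$v$. If not, $F$ is a facet of the $n$-face of direction $J\cup k$ through~$v$. So the colorings agree on the corner at~$w$. Moving along edges, we find that they agree everywhere. The restriction to a corner is thus injective, and it is bijective by~\eqref{count}.
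\end{proof}

\section{Cohomologies of nondegenerate relations}\label{s:hom}

\subsection{The complex and parallel colorings}

For $1\le k\le N+1$ and $\mu\in\{0,1\}$, let $d_k^\mu\colon Q_{N+1}\to Q_N$ be the restriction to the facet $t_k=\mu$. Let $C^N$ be the space of functions on~$Q_N$ with values in a field~$\Bbbk$. Define maps $C^N\to C^{N+1}$ by
\begin{equation}\label{delta}
D_kf=f\circ d_k^0-f\circ d_k^1,\qquad \delta f=\sum_{k=1}^{N+1}(-1)^{k-1}D_kf .
\end{equation}
The cohomologies $H^N(X,R;\Bbbk)$, $N\ge n-1$, of this complex are the $n$-simplicial cohomologies of~\cite{KST}. We write $b_N$ for their dimensions in characteristic zero.

\begin{rem}
The signs in~\eqref{delta} mean ``incoming facets minus outgoing facets'', as in the multiplicative cocycle and coboundary relations of~\cite{KST} and in the definition given in~\cite{KST2}. Those papers omit the terms with $N<n-1$. This makes no difference, because $\delta$ vanishes on these terms.
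\end{rem}

\begin{dfn}
\emph{Parallelism} is the equivalence relation on~$Q_N$ generated by
\[
d_k^0c\sim d_k^1c,\qquad c\in Q_{N+1},\quad 1\le k\le N+1 .
\]
Its set of classes is denoted by~$\Pi_N$. A cochain is \emph{parallel} if it is constant on each class, that is, if $D_kf=0$ for all~$k$.
\end{dfn}

From now on, unless stated otherwise, $R$ is a nondegenerate solution on a finite set~$X$.

The classes are then the orbits of an explicit permutation group. Choose $k\in[N+1]$, and fix the colors of those faces at the origin of~$I^{N+1}$ whose direction contains~$k$. By Lemma~\ref{l:corner}, each element of~$Q_N$ equals $d_k^0c$ for exactly one $c\in Q_{N+1}$ having these colors. The same holds for $d_k^1c$, by the same lemma at the other end of the $k$-th edge. So $d_k^0c\mapsto d_k^1c$ is a permutation of~$Q_N$. We call it a \emph{transport}. The set $\Pi_N$ is the set of orbits of the group~$\Gamma_N$ generated by all transports.

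\subsection{Computation of cohomologies}

\begin{thm}\label{t:betti}
Let $R$ be a nondegenerate solution of the $n$-simplex equation on a finite set~$X$, and let $\Bbbk$ have characteristic zero. Then, for all $N\ge n-1$, every class in $H^N(X,R;\Bbbk)$ contains exactly one parallel cochain. Thus
\[
H^N(X,R;\Bbbk)\cong\Bbbk^{\Pi_N},\qquad b_N=|\Pi_N|=|Q_N/\Gamma_N| .
\]
\end{thm}

\begin{proof}
All operators involved have integer matrices, so we may take $\Bbbk=\mathbb R$. Give each $C^N$ the scalar product
\[
\langle f,g\rangle=\frac1{|Q_N|}\sum_{c\in Q_N}f(c)g(c).
\]
Use the colors of a corner at a vertex of the facet $t_k=\mu$ as coordinates, as Lemma~\ref{l:corner} allows. Then $d_k^\mu$ is a coordinate projection, so all its fibers have the same size. Hence the adjoint of $f\mapsto f\circ d_k^\mu$ is the operator~$E_k^\mu$ of averaging over these fibers, and $D_k^*=E_k^0-E_k^1$. We need two lemmas.

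\begin{lemma}\label{l:indep}
For $f,g\in C^N$ and $1\le k<l\le N+1$,
\[
\langle D_kf,D_lg\rangle=\langle D_{l-1}^*f,D_k^*g\rangle .
\]
\end{lemma}

\begin{proof}
Fix $\mu,\nu\in\{0,1\}$ and a vertex $v$ of~$I^{N+1}$ with $v_k=\mu$, $v_l=\nu$. Choose $c\in Q_{N+1}$ uniformly at random. By Lemma~\ref{l:corner}, the colors $c_J$ of the faces at~$v$, indexed by their directions, are independent and uniform. Put
\[
a=d_k^\mu c,\qquad b=d_l^\nu c,\qquad e=d_{l-1}^\nu a=d_k^\mu b .
\]
By the same lemma in dimensions $N$ and $N-1$, these three colorings correspond bijectively to the families
\[
(c_J)_{k\notin J},\qquad (c_J)_{l\notin J},\qquad (c_J)_{k,l\notin J},
\]
respectively. The third family is exactly the common part of the first two. So $e$ is uniform in~$Q_{N-1}$. Given~$e$, the colorings $a$ and~$b$ are independent, and uniform in the fibers of $d_{l-1}^\nu$ and~$d_k^\mu$ over~$e$. Taking the expectation of $f(a)g(b)$, we get
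\[
\langle f\circ d_k^\mu,\;g\circ d_l^\nu\rangle=\langle E_{l-1}^\nu f,\;E_k^\mu g\rangle .
\]
Multiply by $(-1)^{\mu+\nu}$ and sum over $\mu$ and~$\nu$.
\end{proof}

\begin{lemma}\label{l:bochner}
For every $f\in C^N$,
\[
2\|\delta f\|^2+2\|\delta^*f\|^2=\|D_1f\|^2+\sum_{k=1}^N\|D_kf-D_{k+1}f\|^2+\|D_{N+1}f\|^2 .
\]
\end{lemma}

\begin{proof}
Expand $\|\delta f\|^2$, apply Lemma~\ref{l:indep} to the cross terms, and put $j=l-1$:
\[
\|\delta f\|^2=\sum_{k=1}^{N+1}\|D_kf\|^2-2\sum_{1\le k\le j\le N}(-1)^{k+j}\langle D_j^*f,D_k^*f\rangle .
\]
Since $\delta^*f=\sum_{k=1}^N(-1)^{k-1}D_k^*f$, we also have
\[
\|\delta^*f\|^2=\sum_{k=1}^{N}\|D_k^*f\|^2+2\sum_{1\le k<j\le N}(-1)^{k+j}\langle D_j^*f,D_k^*f\rangle .
\]
In the sum of these two equalities, the terms with $k<j$ cancel:
\[
\|\delta f\|^2+\|\delta^*f\|^2=\sum_{k=1}^{N+1}\|D_kf\|^2-\sum_{k=1}^N\|D_k^*f\|^2 .
\]
Now use Lemma~\ref{l:indep} once more, with $l=k+1$. It gives $\|D_k^*f\|^2=\langle D_kf,D_{k+1}f\rangle$. Substituting this and doubling, we obtain the stated identity.
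\end{proof}

We can now finish the proof of the theorem. In the finite-dimensional space $\ker\delta$, the orthogonal complement of the coboundaries is $\ker\delta\cap\ker\delta^*$. So each cohomology class has exactly one representative~$f$ with $\delta f=0$ and $\delta^*f=0$. By Lemma~\ref{l:bochner}, these two equalities hold if and only if $D_1f=D_2f=\dots=D_{N+1}f=0$.
\end{proof}

\begin{rem}
Nondegeneracy cannot be weakened to bijectivity. Take $n=2$ and $R(x,y)=(y,x)$. As in the proof of Lemma~\ref{l:rho}, permitted colorings of~$I^N$ are words of length~$N$. Each $d_k^0$ erases the last letter, and each $d_k^1$ erases the first. So $|\Pi_1|=1$. But $\delta$ vanishes on $C^0$ and~$C^1$, which gives $b_1=|X|$.
\end{rem}

\subsection{The Yang--Baxter case}

Let $n=2$. Suppose the edges at the origin of a square have colors $a$ and~$b$, in the first and second direction respectively. Denote the colors of the opposite edges by $\alpha_b(a)$ and~$\beta_a(b)$, so that
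\[
R\bigl(b,\alpha_b(a)\bigr)=\bigl(\beta_a(b),a\bigr).
\]
By nondegeneracy, all $\alpha_y$ and~$\beta_y$ are permutations of~$X$. Let $G$ be the group they generate, and let $G_0$ be the normal closure in~$G$ of the elements $\alpha_y^{-1}\beta_y$, $y\in X$. Then $G$ acts on the orbit set~$X/G_0$. Let $\fix(g)$ be the number of points of~$X/G_0$ fixed by~$g$.

\begin{thm}\label{t:yb}
For every finite nondegenerate solution of the Yang--Baxter equation and every $N\ge1$,
\[
b_N=\bigl|(X/G_0)^N/G\bigr|=\frac1{|G|}\sum_{g\in G}\fix(g)^N .
\]
\end{thm}

\begin{proof}
Identify $Q_N$ with~$X^N$ by the corner at the origin. The transports are the maps $\gamma_{m,y}$, with $0\le m\le N$ and $y\in X$, that act by~$\alpha_y$ on the first $m$ coordinates and by~$\beta_y$ on the others.

Those with $m=0$ or $m=N$ generate the diagonal copy of~$G$ in~$G^N$. The element $\gamma_{m,y}^{-1}\gamma_{m-1,y}$ acts by $\alpha_y^{-1}\beta_y$ on the $m$-th coordinate and fixes the rest. Conjugating by the diagonal, we get $G_0^N\subset\Gamma_N$. Modulo~$G_0^N$, every transport is diagonal. So $\Gamma_N$ is the product of $G_0^N$ and the diagonal. It remains to apply Theorem~\ref{t:betti} and Burnside's lemma.
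\end{proof}

\begin{Ex}
For a rack, $\beta_y=\mathrm{id}$. Then $G_0=G$ and $b_N=|X/G|^N$, which is the formula of~\cite{EG}. For the cyclic biquandle of order~$m$, we have $\alpha_y(x)=\beta_y(x)=x+1$ on~$\Z/m\Z$. Then $b_N=m^{N-1}$, as in~\cite{LWY}.
\end{Ex}

\begin{Ex}\label{e:cycle}
Finite cycle sets are the case $\alpha_y=\beta_y$. Here $G_0$ is trivial, so $b_N$ is the number of orbits of~$G$ on~$X^N$. For the four-element cycle set $X_4$ of~\cite{PVY}, the group $G$ is dihedral of order~$8$, and $b_N=(4^N+2\cdot2^N)/8$. The values $1,3,10,36,136$ agree with the computer results tabulated there.

The answer is the same for the variant of the complex used for cycle sets in~\cite{LV}, where the last pair of facets is left out of the differential. Indeed, the proof of Lemma~\ref{l:bochner} goes through with all ranges of summation shortened by one. For a cycle set, each single equation $D_kf=0$ already says that $f$ is $G$-invariant.

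The Betti numbers are thus the moments of the number of fixed points of a random element of~$G$. A finitely supported distribution is determined by its moments. So the information contained in the Betti numbers is exactly this distribution, which answers~\cite[Question~9.18]{LV}. In particular, they determine $|X|$ and~$|G|$, because $b_N\sim|X|^N/|G|$.
\end{Ex}

\section{Quantum equations and the electric solution}\label{s:quantum}

\subsection{Weighted permutation-type solutions}

Let $V$ be the complex vector space with basis $e_x$, $x\in X$. For a function $\varphi\colon X^n\to\C^*$, define an operator on~$V^{\otimes n}$ by
\[
\Phi_\varphi(e_{x_1}\otimes\dots\otimes e_{x_n})=\varphi(x)\,e_{x_1'}\otimes\dots\otimes e_{x_n'},\qquad x'=R(x).
\]
The \emph{quantum} $n$-simplex equation is~\eqref{simplex} with tensor products in place of Cartesian ones. Conjugation of~$\Phi_\varphi$ by the $n$-th tensor power of a diagonal operator $e_x\mapsto\psi(x)e_x$ is called a \emph{diagonal gauge transformation}. It multiplies $\varphi$ by the multiplicative coboundary
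\[
\delta\psi=\prod_{a=1}^n\frac{\psi(x_a)}{\psi(x_a')}.
\]

For $n=3$, cocycles $\varphi$ give quantum solutions by~\cite[Theorem~4]{KST}. We can now say what these solutions are, for every~$n$. Let $T$ be the torsion subgroup of the integral homology group $H_n=H_n(X,R;\Z)$.

\begin{thm}\label{t:quantum}
Let $R$ be a nondegenerate solution on a finite set.

{\rm(a)} For positive~$\varphi$, the operator $\Phi_\varphi$ solves the quantum equation if and only if $\varphi=f\cdot\delta\psi$, with $f$ positive and parallel and $\psi$ positive. The function $f$ is unique.

{\rm(b)} Up to diagonal gauge transformations, the solutions $\Phi_\varphi$ with complex weights form a group isomorphic to $(\C^*)^{|\Pi_n|}\times T$ under multiplication of weights. Its identity component consists exactly of the classes that contain a parallel weight.
\end{thm}

\begin{proof}
We start as in~\cite{KST}. Apply both sides of the quantum equation to the basis vector given by the absolutely incoming colors of $c\in Q_{n+1}$. We obtain the same basis vector on both sides. On the left it is multiplied by $\varphi(d_1^0c)\varphi(d_2^1c)\varphi(d_3^0c)\cdots$, and on the right by the similar product over the opposite facets. So $\Phi_\varphi$ is a solution if and only if $\varphi$ is a multiplicative cocycle. Part~(a) is now Theorem~\ref{t:betti} applied to $\log\varphi$.

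The gauge classes in~(b) form the group $H^n(X,R;\C^*)$. Since $\C^*$ is divisible, this group is $\Hom(H_n,\C^*)\cong(\C^*)^{b_n}\times T$. Sending a coloring to its parallelism class kills boundaries, and so defines a map $H_n\to\Z^{\Pi_n}$. By Theorem~\ref{t:betti}, this map is an isomorphism over~$\mathbb Q$. Hence its kernel is~$T$, and the sequence
\[
(\C^*)^{\Pi_n}\to\Hom(H_n,\C^*)\to\Hom(T,\C^*)\to1
\]
is exact. This proves~(b).
\end{proof}

\subsection{Betti numbers of the electric solution}

Let $p$ be a prime with $p=2$ or $p\equiv1\pmod 4$, and let $\Lambda=\Z/p^s\Z$ with $s\ge2$. For odd~$p$, choose $\varepsilon\in\Lambda$ with $\varepsilon^2=-1$. For $p=2$, take $\varepsilon=1$. Put $X=\varepsilon+p\Lambda$. All elements of~$X$ are units, and their inverses form the set~$-X$. By~\cite[Subsection~5.2]{KST}, the formulas
\begin{equation}\label{el}
y'=x+z+xyz,\qquad x'=\frac{xy}{y'},\qquad z'=\frac{yz}{y'}
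\end{equation}
define a solution of the tetrahedron equation on~$X$, called \emph{electric}.

This solution is an involution, since $x'y'=xy$, \ $y'z'=yz$ and $x'+z'+x'y'z'=y$. It is also nondegenerate. By finiteness, we need only check that each corner determines $(x,y,z)$. By involutivity, we need only consider corners with at most one primed variable. For these, use
\begin{equation}\label{solve}
y=\frac{y'-x-z}{xz},\qquad \frac y{x'}=1+yz+\frac zx,\qquad \frac y{z'}=1+xy+\frac xz .
\end{equation}

\begin{thm}\label{t:el}
For the electric solution, all $s\ge2$ and all $N\ge2$,
\[
b_N=1\quad\text{if $p$ is odd},\qquad\qquad b_N=2^{\binom N2-1}\quad\text{if }p=2 .
\]
\end{thm}

\begin{proof}
We first find the transports. For $i<j$, let $c_{ij}$ be the color of the face of direction $\{i,j\}$ at the origin, and put $c_{ji}=-c_{ij}$. In a 3-face of direction $\{a<b<d\}$ at the origin, we have $(c_{bd},c_{ad},c_{ab})=(x,y',z)$. By \eqref{el} and~\eqref{solve}, the opposite faces have colors
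\[
x'=\frac{y'-x-z}{y'z},\qquad y=\frac{y'-x-z}{xz},\qquad z'=\frac{y'-x-z}{xy'} .
\]
In all three cases, shifting the face $\{i<j\}$ along the third direction~$k$ changes its color to
\[
\frac{c_{ik}-c_{jk}-c_{ij}}{c_{ik}c_{jk}} .
\]
Put $v_i=1/c_{ik}$, and renumber the directions other than~$k$. The transports of $Q_N=X^{\binom N2}$ are then the maps
\[
g_v\colon\ c_{ij}\mapsto v_j-v_i-v_iv_jc_{ij},\qquad i<j,
\]
where $v_1,\dots,v_m\in-X$ and $v_{m+1},\dots,v_N\in X$ for some $0\le m\le N$. By Theorem~\ref{t:betti}, we must count the orbits of the group they generate.

\emph{Odd $p$.} Let $\tau_m$ be the transport with $v_1=\dots=v_m=-\varepsilon$ and $v_{m+1}=\dots=v_N=\varepsilon$. It sends $c_{ij}$ to $2\varepsilon-c_{ij}$ if $i\le m<j$, and fixes the other coordinates. So it is an involution.

For $1\le i<m\le N$ and $t\in p\Lambda$, change the $i$-th entry of this~$v$ to $-\varepsilon+t$, and put $h_{im}(t)=\tau_mg_v$. Then $h_{im}(0)$ is the identity. Let $o$ be the point with all coordinates~$\varepsilon$, and let $\mathsf e_{ij}$ be the coordinate vectors. Substitution gives
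\[
h_{im}(t)\,o=o-2t\,(\mathsf e_{i,i+1}+\dots+\mathsf e_{im}).
\]
The vectors in parentheses form a basis of~$\Lambda^{\binom N2}$, and $2$ is a unit.

Apply all the maps $h_{im}(t_{im})$ to~$o$, in some fixed order. The result is a polynomial in $\mathbf t=(t_{im})$ with coefficients in~$\Lambda$, of the form
\[
P(\mathbf t)=o+L\mathbf t+(\text{terms of degree}\ge2),
\]
where $L$ is invertible. Suppose that $\mathbf t,\mathbf t'\in(p\Lambda)^{\binom N2}$ satisfy $P(\mathbf t)=P(\mathbf t')$ and $\mathbf t\equiv\mathbf t'\pmod{p^a}$. Their higher terms agree modulo~$p^{a+1}$, so $\mathbf t\equiv\mathbf t'\pmod{p^{a+1}}$. By induction, $P$ is injective on $(p\Lambda)^{\binom N2}$. This set has as many elements as~$Q_N$, so the orbit of~$o$ is all of~$Q_N$.

\emph{The case $p=2$.} Now $X=-X$ is the set of all odd residues, so $v\in X^N$ is arbitrary. The choice $v=(1,\dots,1)$ gives $c\mapsto-c$. Thus $\Gamma_N$ is generated by this map and the maps
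\[
-g_v\colon\ c_{ij}\mapsto v_iv_jc_{ij}+v_i-v_j .
\]
Modulo~$4$, the last expression is $c_{ij}$ if $v_i\equiv v_j$, and $2-c_{ij}\equiv c_{ij}$ otherwise. So the reduction of~$c$ modulo~$4$, taken up to a common sign, is constant on orbits.

For $B\subset[N]$, let $h_B$ be the map $-g_v$ with $v=-1$ on~$B$ and $v=1$ elsewhere. For $a<b$, it sends $c_{ab}$ to $-c_{ab}-2$ if only $a$ lies in~$B$, and to $-c_{ab}+2$ if only $b$ does. Otherwise it fixes~$c_{ab}$. So, for $i<j$, the product $h_{\{i,j\}}h_{\{i\}}h_{\{j\}}$ subtracts $4$ from~$c_{ij}$ and fixes all other coordinates. Therefore colorings congruent modulo~$4$ lie in one orbit. The orbits correspond to the elements of $\{\pm1\}^{\binom N2}$ up to a common sign.
\end{proof}

\subsection{Examples}

\begin{Ex}
Let $p$ be odd. By Theorems \ref{t:quantum} and~\ref{t:el}, there are only finitely many electric solutions~$\Phi_\varphi$ up to diagonal gauge transformations and scalar factors. Each one with positive weights is equivalent to a multiple of the unweighted solution.

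Let $p=2$. Then there are exactly four continuous parameters. Since $y'\equiv-y\pmod4$, the parallel weights are the arbitrary functions of the pair $(xy,yz)$ modulo~$4$.
\end{Ex}

\begin{Ex}
For a character $\eta\colon\Lambda^*\to\C^*$, the functions $\eta(y)$ and $\eta(y')$ are cocycles~\cite[Lemma~4]{KST}. Their nontriviality for $p=2$ is left open in~\cite[Example~2]{KST}. They have finite order, so Theorem~\ref{t:el} does not decide it, but a direct argument does.
\end{Ex}

\begin{lemma}
Let $p=2$, $s\ge2$ and $\eta\ne1$. Then neither $\eta(y)$ nor $\eta(y')$ is a coboundary, or even a constant multiple of one.
\end{lemma}

\begin{proof}
As $y'/y=xyz/(x'y'z')$, we have $\eta(y')=\eta(y)\cdot\delta\eta$. So it is enough to treat~$\eta(y)$. Suppose that $\eta(y)=\lambda\cdot\delta\psi$ with a constant~$\lambda$.

Since $R$ is an involution, the values of~$\delta\psi$ at $(x,y,z)$ and $(x',y',z')$ are mutually inverse. Hence $\eta(yy')=\lambda^2$. For $x=y=1$, the product $yy'=1+2z$ runs over all residues congruent to~$3$ modulo~$4$. So $\eta$ is constant on this coset, and trivial on $1+4\Lambda$.

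Further, $R(1,1,-1)=(-1,-1,1)$ and $R(1,-1,1)=(-1,1,-1)$. At both $(1,1,-1)$ and $(1,-1,1)$, the value of~$\delta\psi$ is therefore $\psi(1)/\psi(-1)$. This gives $\eta(-1)=\eta(1)$. As $-1$ and $1+4\Lambda$ generate~$\Lambda^*$, we get $\eta=1$, a contradiction.
\end{proof}

\end{document}
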